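\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,a4}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Gnp}{\mathcal{G}(n,p)}
\newcommand{\WH}{\mathcal{W}_{\mathcal H}^q}
\newcommand{\CH}{\mathcal{C}_{\mathcal H}^q}

\title{Waiter-Client and Client-Waiter Hamiltonicity games on random graphs with arbitrary bias}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hefetz, Krivelevich and Tan found sharp thresholds for the $(1:q)$ Waiter-Client and Client-Waiter Hamiltonicity games on $\Gnp$ for fixed $q$, and asked for the thresholds when $q$ grows with $n$. We answer both questions. For the Waiter-Client game the threshold has order $(q+\log n)/n$. If $q\le c\log n$, then a.a.s.\ Waiter wins on the random graph process exactly from the moment the minimum degree reaches $2q+2$, and this range of $q$ is optimal up to the constant $c$. For the Client-Waiter game we show, for every bias, that the winner changes at $np/(q+1)=\log n+\log\log n+c_q+o(1)$. The constant $c_q$ is determined by a box game. It equals $0$ for $q=1$ and tends to $\gamma-1$, where $\gamma$ is Euler's constant. In particular, the threshold bias of this game on $K_n$ is $n/(\log n+\log\log n+\gamma-1+o(1))$.
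\end{abstract}

\section{Introduction}

Waiter-Client and Client-Waiter games are positional games in which one player decides what is on offer and the other decides what is taken. They were introduced by Beck~\cite{Beck}; see~\cite{HKSS} for background on positional games. Let $q$ be a positive integer and let $X$ be a finite set, called the board. In a round of a $(1:q)$ \emph{Waiter-Client} game, Waiter offers $q+1$ elements of $X$ that were not offered before. Client claims one of them and the others go to Waiter. When fewer than $q+1$ elements are left, Waiter takes them all. Waiter's aim is to force Client's set to have a given increasing property. In a $(1:q)$ \emph{Client-Waiter} game it is Client who wants his set to have the property. Here Waiter may offer any number of elements between $1$ and $q+1$, and play continues until the board is exhausted.

We consider these games when the board is the edge set of a graph $G$ on $n$ vertices and the property is Hamiltonicity. Write $G\in\WH$ if Waiter wins the $(1:q)$ Waiter-Client Hamiltonicity game on $E(G)$, and $G\in\CH$ if Client wins the corresponding Client-Waiter game. Both properties are increasing. Hefetz, Krivelevich and Tan~\cite{HKT} proved that, for fixed $q$, their sharp thresholds in $\Gnp$ are $\log n/n$ and $(q+1)\log n/n$, respectively. They asked for the threshold of $\WH$ for all $q=O(n)$, and for that of $\CH$ for all $q\le(1-o(1))n/\log n$.

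Some information on growing $q$ is available. Bednarska-Bzd\c{e}ga, Hefetz, Krivelevich and \L uczak~\cite{BHKL} showed that $K_n\in\WH$ if $q$ is at most a small constant times $n$, and that $K_n\notin\WH$ if $q\ge0.49n$. Randomly perturbed dense graphs were treated in~\cite{CHMP}. A recent general theorem of Nenadov~\cite{Nenadov} says that Waiter can force any increasing property with threshold $p_c$ when $q+1\le 1/(128p_c)$. Applied to the board $E(\Gnp)$, it shows that the threshold of $\WH$ is $O(q\log n/n)$. The largest $q$ with $K_n\in\CH$ is known to be $(1+o(1))n/\log n$; see the discussions in~\cite{DK,HKT}.

Our first result concerns the random graph process, in which the edges of $K_n$ arrive in a uniformly random order. Let $\tau(\WH)$ be the number of edges when $\WH$ first holds, and let $\tau_k$ be the number of edges when the minimum degree first reaches $k$. As usual, a.a.s.\ means with probability tending to $1$.

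\begin{theorem}\label{thm:WC}
There is an absolute constant $C$ such that, for every $q=q(n)$ with $1\le q\le n/C$, a.a.s.
\[
\max\{\tau_{2q+2},\,6qn/5\}\le\tau(\WH)\le\max\{\tau_{2q+2},\,Cqn\}.
\]
\end{theorem}

The lower bound is deterministic and holds for every $q$. In particular, it improves the bound $0.49n$ for $K_n$ to $5n/12$. It also shows that for $q>n/C$ the threshold has constant order whenever Waiter wins on $K_n$.

\begin{corollary}\label{cor:WC}
There are absolute constants $c,C'>0$ such that the following hold for $1\le q\le n/C$.
\begin{itemize}
\item[(i)] The function $(q+\log n)/n$ is a threshold for $\WH$.
\item[(ii)] If $q\le c\log n$, then a.a.s.\ $\tau(\WH)=\tau_{2q+2}$. In particular, if $q$ and $x$ are fixed and $np=\log n+(2q+1)\log\log n+x$, then $\PP[\Gnp\in\WH]\to\exp(-e^{-x}/(2q+1)!)$.
\item[(iii)] If $q\ge C'\log n$, then a.a.s.\ $\tau(\WH)>\tau_{2q+2}$.
\end{itemize}
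\end{corollary}

For $q\ge c\log n$ we determine the threshold of $\WH$ only up to a constant factor.

Our second result locates the threshold of $\CH$ much more precisely, for every $q$. In the \emph{box game} the board is a union of disjoint sets, called boxes, and Client has to claim an element of every box under the $(1:q)$ Client-Waiter rules. Let $m_q(t)$ be the least $m$ such that Waiter wins with $m$ boxes of size $t$. We will see that the limit
\[
\kappa_q=\lim_{t\to\infty}\Big(\frac q{q+1}\Big)^t m_q(t)
\]
exists, that $\kappa_q\ge 1$, and that $\kappa_1=1$. Put $c_q=-\log\kappa_q$, and let $\gamma=0.577\ldots$ be Euler's constant.

\begin{theorem}\label{thm:CW}
Let $c^*=c_q$ if $q$ is fixed, and let $c^*=\gamma-1$ if $q=q(n)\to\infty$. For every $\varepsilon>0$ and every $p=p(n)\in[0,1]$,
\[
\lim_{n\to\infty}\PP[\Gnp\in\CH]=
\begin{cases}
1&\text{if }\ \frac{np}{q+1}\ge\log n+\log\log n+c^*+\varepsilon,\\[3pt]
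0&\text{if }\ \frac{np}{q+1}\le\log n+\log\log n+c^*-\varepsilon.
\end{cases}
\]
\end{theorem}

Letting $q$ grow slowly shows that $c_q\to\gamma-1$ as $q\to\infty$. By passing to subsequences, the theorem therefore holds for an arbitrary sequence $q(n)$ with $c^*=c_{q(n)}$. Taking $p=1$ gives the following.

\begin{corollary}
The largest $q$ for which Client wins the $(1:q)$ Client-Waiter Hamiltonicity game on $K_n$ is $n/(\log n+\log\log n+\gamma-1+o(1))$.
\end{corollary}

If both players act at random, then Client's graph resembles $\mathcal G(n,p/(q+1))$. By the theorem of Koml\'os and Szemer\'edi~\cite{KSz}, this graph becomes Hamiltonian when $np/(q+1)=\log n+\log\log n+O(1)$. Thus random play predicts the first two terms in Theorem~\ref{thm:CW}. It does not predict the third: the random graph has a critical window of constant width, whereas the outcome of the game changes at a single point of that window.

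For comparison, in the unbiased Maker-Breaker Hamiltonicity game the hitting time of Maker's win is $\tau_4$~\cite{BFHK}, matching Corollary~\ref{cor:WC}(ii) for $q=1$. For biased Maker-Breaker games on $\Gnp$ see~\cite{FGKN}.

\section{Preliminaries}

Logarithms are natural, $n$ is assumed to be large, and we ignore rounding where it plays no role. Throughout,
\[
\sigma=\frac1{q+1},\qquad\rho=1-\sigma=\frac q{q+1}.
\]
Note that $e^{-1/q}\le\rho\le e^{-\sigma}$ and $\rho^{q+1}\ge1/4$. For a graph $G$, we write $E(v)$ for the set of edges at a vertex $v$, $d_G(v)$ for its degree, $N_G(X)$ for the outer neighbourhood of a set $X$, and $e_G(X,Y)$ for the number of edges with one end in $X$ and the other in $Y$. An element of the board is \emph{free} if it has not been offered. The $m$th harmonic number $H_m$ satisfies $\log m<H_m-\gamma<\log(m+1)$.

We generate the random graph process by giving the edges of $K_n$ independent uniform labels in $[0,1]$, and we write $G_p$ for the graph of edges with label at most $p$. We use the following forms of Chernoff's bound for a binomial variable $X$ with mean $\mu$, where $0<a\le 1$ and $j\ge\mu$:
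\begin{gather*}
\PP[X\le\mu/2]\le e^{-\mu/8},\qquad\PP[X\le\mu/100]\le e^{-0.9\mu},\\
\PP[|X-\mu|\ge a\mu]\le2e^{-a^2\mu/3},\qquad\PP[X\ge j]\le(e\mu/j)^j.
\end{gather*}
We also use the estimate
\begin{equation}\label{eq:sum}
\sum_{0\le j\le J}a^j/j!\le(ea/J)^J\qquad(0<J\le a),
\end{equation}
and the maximal inequality: a non-negative supermartingale started at $a$ ever reaches $b$ with probability at most $a/b$.

Section~\ref{sec:tools} develops the game-theoretic tools, Section~\ref{sec:random} collects properties of random graphs, and Section~\ref{sec:exp} deals with expanders. Theorems~\ref{thm:WC} and~\ref{thm:CW} are proved in Sections~\ref{sec:WC} and~\ref{sec:CW}. Section~\ref{sec:open} lists open problems.

\section{Game-Theoretic Tools}\label{sec:tools}

\subsection{Waiter-Client games}

\begin{theorem}[Bednarska-Bzd\c{e}ga~\cite{Bed}]\label{thm:Bed}
Let $\mathcal F$ be a family of subsets of $X$ with $\sum_{A\in\mathcal F}2^{-|A|/(2q-1)}<1/2$. In the $(1:q)$ Waiter-Client game on $X$, Waiter can force Client to claim an element of every $A\in\mathcal F$.
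\end{theorem}

The next lemma lets Waiter force edges with distinct endpoints. Its proof adapts the tight-set argument of Friedman and Pippenger~\cite{FP}.

\begin{lemma}\label{lem:stars}
Let $E_1,\dots,E_N$ be edge-disjoint stars with leaf sets $L_1,\dots,L_N$, and put $L(I)=\bigcup_{i\in I}L_i$. Suppose that, for some integer $h\ge1$,
\[
|L(I)|\ge(q+1)|I|\ \text{ if }|I|\le2h,\qquad |L(I)|>(q+1)|I|+N\ \text{ if }h<|I|\le2h.
\]
Then in $N$ rounds Waiter can force Client to claim one edge of each star so that the $N$ chosen leaves are distinct.
\end{lemma}

\begin{proof}
Waiter treats the stars one at a time. Let $U$ be the set of leaves chosen so far, and put $f(I)=|L(I)\setminus U|-(q+1)|I|$. Waiter maintains $f(I)\ge0$ for all sets $I$ of at most $2h$ untreated indices. Call such a set \emph{tight} if $f(I)=0$. As $|U|\le N$, tight sets have size at most $h$. Since $f$ is submodular, the union of two tight sets is tight.

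Let $i$ be the next index, and let $T$ be the union of all tight sets not containing $i$. Then $f(T)=0$ and $f(T\cup\{i\})\ge0$, so $L_i\setminus(U\cup L(T))$ has at least $q+1$ vertices. Waiter offers $q+1$ edges of $E_i$ leading to such vertices. Client's choice lowers each $f(I)$ by at most one, and does not change $f(I)$ for tight sets $I$ avoiding $i$. So the invariant is preserved.
\end{proof}

The lower bound in Theorem~\ref{thm:WC} is a consequence of the following proposition.

\begin{proposition}\label{prop:lower}
Let $G$ be a graph on $n$ vertices. If Waiter can force minimum degree at least $2$ in the $(1:q)$ Waiter-Client game on $E(G)$, then $\delta(G)\ge2q+2$ and $e(G)\ge6qn/5$.
\end{proposition}

\begin{proof}
Let Waiter follow a winning strategy while Client chooses uniformly at random. Add a final round in which Client gets at most one of the leftover edges, each with probability $\sigma$.

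Fix a vertex $v$. Let $x_t=x_t(v)$ be $\sigma$ times the number of edges at $v$ offered in round $t$, and let $I_t$ indicate that Client gets one of them. Then $I_t$ has conditional mean $x_t$, and $\sum_tx_t=\mu_v:=\sigma d_G(v)$ in every play. Hence Client's final degree $X_v$ at $v$ satisfies
\[
\EE X_v=\mu_v,\qquad\Var X_v=\EE\sum_tx_t(1-x_t).
\]
As $X_v\ge2$ always, we get $d_G(v)\ge2q+2$.

In a simple graph with $q+1$ edges, the squares of the degrees sum to at most $(q+1)(q+2)$. So every full round satisfies $\sum_vx_t(v)(1-x_t(v))\ge2-\sigma(q+2)=\rho$, and
\begin{equation}\label{eq:varlow}
\sum_v\Var X_v\ge\rho(\sigma e(G)-1).
\end{equation}

Now let $r$ be the round in which $v$ gets its second edge. Put $Y=X_v-2$ and $\nu_s=\sum_{t>s}x_t$. Since $\nu_s=\mu_v-\sum_{t\le s}x_t$ is known before Client's choice in round $s$,
\[
\EE[Y(Y-1)]=2\EE\sum_{s>r}I_s\nu_s=2\EE\sum_{s>r}x_s\nu_s\le\EE\nu_r^2\le\mu_v\EE\nu_r=\mu_v\EE Y.
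\]
Thus $\Var X_v\le(\mu_v+1)(\mu_v-2)-(\mu_v-2)^2=3(\mu_v-2)$. Summing over $v$ and using~\eqref{eq:varlow} gives $\rho(\sigma e(G)-1)\le6\sigma e(G)-6n$. Therefore
\[
e(G)\ge\frac{(6n-1)(q+1)^2}{5q+6}\ge\frac{(6n-1)(q+4/5)}5\ge\frac{6qn}5,
\]
where the last step uses $q<n$.
\end{proof}

\subsection{Random marking in Client-Waiter games}

We use the following strategy of Dean and Krivelevich~\cite{DK}, which refines the random strategy of~\cite{HKT}. When a set $Z$ is offered, Client \emph{marks} at most one of its elements, each with probability $\sigma$. He claims the marked element if there is one, and otherwise the first element of $Z$ in some fixed order. We call this \emph{random marking}. Waiter is assumed to follow an arbitrary fixed strategy, and $M$ denotes the final set of marked elements.

For a subset $B$ of the board and $z\in[0,1]$, put
\[
\Phi_z(B)=z^j(\rho+\sigma z)^t,
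\]
where $j$ and $t$ are the current numbers of marked and of free elements of $B$, and $0^0=1$.

\begin{lemma}\label{lem:mark}
\begin{itemize}
\item[(i)] Under random marking, $\Phi_z(B)$ is a supermartingale. Whatever Client does, it grows by a factor of at most $4$ in one round.
\item[(ii)] Under random marking, $\PP[A\subseteq M,\ B\cap M=\emptyset]\le(e\sigma)^{|A|}\rho^{|B|}$ for all disjoint sets $A,B$.
\end{itemize}
\end{lemma}

\begin{proof}
If $b$ elements of $B$ are offered, then $\Phi_z(B)$ is multiplied on average by $(1-b\sigma(1-z))(1-\sigma(1-z))^{-b}\le1$. It is never multiplied by more than $\rho^{-(q+1)}\le4$. This proves (i).

For (ii), multiply $\Phi_0(B)$ by $(e\sigma)^a$, where $a$ is the number of free elements of $A$, and set the product to zero once some element of $A$ has been offered and not marked. It suffices to show that this is a supermartingale. Rounds offering no element of $A$ are covered by (i), and rounds offering two or more send the product to zero. If exactly one is offered, then at most $q$ elements of $B$ are offered. The product then survives with probability $\sigma$ and is multiplied by at most $(e\sigma)^{-1}\rho^{-q}\le1/\sigma$.
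\end{proof}

The following criterion is the source of Euler's constant in Theorem~\ref{thm:CW}.

\begin{lemma}\label{lem:exp}
Let $\mathcal F$ be a family of subsets of the board, let $k\ge1$ and let $L>0$. Let $\xi_A$, $A\in\mathcal F$, be independent, each a sum of $k$ independent exponential variables of mean $1$. Put
\[
f_L=\EE\max\Big\{-L,\ \max_{A\in\mathcal F}(\xi_A-\sigma|A|)\Big\}.
\]
Under random marking, with probability at least $(1-f_L)/(1+L)$ every $A\in\mathcal F$ gets at least $k$ marks.
\end{lemma}

\begin{proof}
Suppose that $A$ currently has $t_A$ free elements and still lacks $k_A$ marks. If $k_A\ge1$, let $Y_A$ be the sum of the first $k_A$ exponentials of $A$, minus $\sigma t_A$. Otherwise let $Y_A=-\infty$. Let $f$ be the expectation of $\max\{-L,\max_AY_A\}$ over the exponentials. We claim that $f$ is a supermartingale.

An offer $Z$ raises each $Y_A$ by $x_A=\sigma|A\cap Z|$. Let $P_A$ be the probability that $Y_A$ attains the maximum after this change; ties have probability zero. The offer raises $f$ by at most $\sum_Ax_AP_A$.

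For $A$ with $k_A\ge1$, let $\Delta_A$ be the amount by which the maximum would now drop if only the last exponential $\xi$ in $Y_A$ were deleted. Given all the other variables, $\Delta_A=(\xi-a)_+$ for some $a\ge0$, and $Y_A$ attains the maximum exactly when $\xi>a$. Since $\EE(\xi-a)_+=\PP[\xi>a]$, we get $\EE\Delta_A=P_A$. At most one $\Delta_A$ is non-zero, so marking an element $y$ lowers $f$ by at least $\sum_{A\ni y}P_A$. On average over Client's choice this is $\sum_Ax_AP_A$, which proves the claim.

Always $f+L\ge0$, and if some set lacks a mark at the end, then $f\ge1$. By Markov's inequality, this has probability at most $(f_L+L)/(1+L)$.
\end{proof}

\subsection{The box game}

The box game goes back to Chv\'atal and Erd\H{o}s~\cite{CE}, and its Client-Waiter version was introduced in~\cite{HKT}. Waiter's two strategies below follow the balancing strategies of those papers. A box is \emph{live} if Client has no element of it. Client plays \emph{greedily} if, among the live boxes meeting the offer, he always chooses one with the fewest free elements after the offer.

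\begin{lemma}\label{lem:box}
\begin{itemize}
\item[(i)] If Client has a winning strategy in a box game, then greedy play wins.
\item[(ii)] For fixed $q$, the limit $\kappa_q=\lim_t\rho^tm_q(t)$ exists, $\kappa_q\ge1$, and $\kappa_1=1$.
\item[(iii)] For all $q$ and $t$ we have $m_q(t)\ge e^{1-\gamma+\sigma t}-1$.
\item[(iv)] If $q\to\infty$ and $t/q\to\infty$, then $\rho^tm_q(t)\le e^{1-\gamma}+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Adding a live box does not hurt Waiter, and neither does shrinking one. In the latter case he pretends that the missing elements are present, omits them from his offers, and imagines a reply when an offer contains nothing else. The position after any reply of Client arises from the position after the greedy reply by such operations. So the greedy reply is optimal.

(ii) Given $m$ boxes of size $t+1$, Waiter can offer one element from each box in $\lceil\sigma m\rceil$ rounds. This leaves $\lfloor\rho m\rfloor$ live boxes of size $t$. Hence $m_q(t+1)\le\lceil m_q(t)/\rho\rceil$, and so
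\begin{equation}\label{eq:mono}
\rho^t(m_q(t)+q)\ \text{ is non-increasing in }t.
\end{equation}
By Lemma~\ref{lem:mark}(ii) with $A=\emptyset$ and a union bound, $m_q(t)\ge\rho^{-t}$. The limit therefore exists and is at least $1$. For $q=1$, these bounds and $m_1(0)=1$ give $m_1(t)=2^t$.

(iii) The maximum of $m$ independent exponentials has mean $H_m$. By Lemma~\ref{lem:exp} with $k=1$ and $L$ large, Client wins with $m$ boxes of size $t$ if $H_m-\sigma t<1$. Now use $H_m<\log(m+1)+\gamma$.

(iv) Starting with $m$ boxes of size $t$, Waiter offers $q+1$ elements of live boxes in each round, keeping the sizes of the live boxes within $1$ of each other. If at least two boxes are live and they have at most $q+1$ free elements in total, then he offers them all and wins. Suppose this does not happen, and let $\mu_k$ be the average size when $k$ boxes are live. An offer lowers the average by $(q+1)/k$, and the box removed by Client is at most $1$ below the new average. So $\mu_{k-1}\le\mu_k-(q+1)/k+1/(k-1)$, which gives $\mu_1\le t+q+1-qH_m$. Waiter wins if this is at most $0$, so
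\[
m_q(t)\le e^{(t+1)/q+1-\gamma}+1.
\]
As $\rho^t\le e^{-\sigma t}$, this proves (iv) for $t\le t_0:=\lceil3q\log q\rceil$. For larger $t$, use~\eqref{eq:mono} and $q\rho^{t_0}=o(1)$.
\end{proof}

Finally, we show that Waiter can keep about as many vertices of degree at most $1$ as a random subgraph would have. He offers edges of nearly equal importance. Offers of this kind also underlie the argument in~\cite{Nenadov}; here we need to lose almost nothing in the bias.

\begin{lemma}\label{lem:keep}
Let $q\le n$, let $H$ be a graph on $n$ vertices with $\Delta(H)\le20(q+1)\log n$, and let $U\subseteq V(H)$. Put $\eta=\log^{-2}n$ and $\sigma'=(1+\eta)\sigma$. In the $(1:q)$ Client-Waiter game on $E(H)$, Waiter can ensure that at least
\[
\sum_{v\in U}\PP[\Bin(d_H(v),\sigma')\le1]-O(\log^7n)
\]
vertices of $U$ end with degree at most $1$ in Client's graph.
\end{lemma}

\begin{proof}
Suppose that $v\in U$ currently has $t_v$ free edges and $j_v$ edges of Client. Put
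\[
w_v=\PP[\Bin(t_v,\sigma')\le1-j_v],\qquad g_v(t)=\PP[\Bin(t-1,\sigma')=1-j_v].
\]
For $v\notin U$ put $w_v=g_v=0$. At the end, $\sum_vw_v$ counts the required vertices. Offering $b$ edges at $v$ raises $w_v$ by $\sigma'\sum_{i=0}^{b-1}g_v(t_v-i)$. If Client claims one of them, then $w_v$ drops by $g_v(t_v-b+1)$.

Call a set of free edges \emph{spread} if it has at most $\lceil\eta^2t_v\rceil$ edges at each vertex $v$. For $0\le i<\eta^2t_v$ we have $\sigma'i=O(\eta^2\log n)$, and hence
\begin{equation}\label{eq:slow}
g_v(t_v-i)=(1+o(\eta))g_v(t_v).
\end{equation}
Define the \emph{value} of a free edge $uv$ as $g_u(t_u)+g_v(t_v)$. Non-zero values lie between $n^{-O(1)}$ and $2$. So in every position the free edges can be split into $O(\eta^{-1}\log n)$ classes, within each of which the values differ by a factor of at most $1+\eta/2$.

As long as some class contains a spread set of $q+1$ edges, Waiter offers such a set. Let $a$ be the least value in it. By~\eqref{eq:slow}, the offer raises $\sum_vw_v$ by at least $(1+\eta-o(\eta))a$, and Client's choice lowers it by at most $(1+\eta/2+o(\eta))a$. So the sum does not decrease.

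When no such set exists, take a maximal spread set $Z$ in a class; then $|Z|\le q$. Every other edge of the class meets a vertex $v$ with $d_Z(v)\ge\eta^2t_v$, so there are at most $2q/\eta^2$ such edges. Hence only $O(q\log^7n)$ free edges remain in total. Waiter offers them in $O(\log^7n)$ rounds, each of which lowers $\sum_vw_v$ by at most $2$.
\end{proof}

\section{Properties of Random Graphs}\label{sec:random}

A vertex set $S$ is \emph{scattered} in a graph if no path of length at most $4$ joins two distinct vertices of $S$, and no cycle of length at most $4$ meets $S$.

For the Waiter-Client game, fix a sufficiently small absolute constant $\lambda>0$. Put $\beta=\lambda/20$ and $C_1=8/\beta^2$, and let $C_2$ be sufficiently large in terms of these. Assume that $C_2(q+1)\le n$, and set
\begin{equation}\label{eq:par}
d=\max\{0.99\log n,\ C_2(q+1)\},\qquad p=d/n.
\end{equation}
Let $G^0=G_{C_1(q+1)/n}$, let $G^1$ consist of the edges of $G_p$ that are not in $G^0$, and let $G^+=G_{\min\{1,4p\}}$. Finally, let $S=\{v:d_{G^1}(v)\le d/200\}$.

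\begin{lemma}\label{lem:Wprop}
A.a.s.\ the following hold.
\begin{itemize}
\item[(W1)] $|S|\le\beta n$, the set $S$ is scattered in $G^+$, and $\delta(G^+)\ge2q+2$.
\item[(W2)] $e(G^0)\le C_1(q+1)n$, and $e_{G^0}(X,Y)\ge4(q+1)n$ for all disjoint $X,Y$ of size at least $\beta n$.
\item[(W3)] If $1\le x\le4n/d$ is an integer, $|X|\le x$ and $|Y|\le\lambda dx$, then $e_{G_p}(X,Y)<10^{-4}dx$. Here $X$ and $Y$ may intersect.
\end{itemize}
\end{lemma}

\begin{proof}
Each pair lies in $G^1$ with probability at least $0.99p$. So a given vertex has at most $d/200$ neighbours in $G^1$ outside a given set of five vertices with probability at most $e^{-0.88d}$. Hence $\EE|S|=o(n)$. Moreover, the expected number of paths and cycles of $G^+$ showing that $S$ is not scattered is $O(nd^4e^{-1.76d}+d^4e^{-0.88d})=o(1)$. If $G^+\ne K_n$, then Chernoff's bound gives $\delta(G^+)\ge0.03d\ge2q+2$ a.a.s. This proves (W1).

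In (W2) there are at most $3^n$ pairs $X,Y$, and each has $\EE e_{G^0}(X,Y)\ge8(q+1)n$. So (W2) also follows from Chernoff's bound.

For (W3), put $a=10^{-4}$ and $y=\lambda dx/n\le4\lambda$. Since $x\le\lambda dx$, there are at most $(e/y)^{2\lambda dx}$ pairs $X,Y$. Each violates (W3) with probability at most $(ey/a)^{adx}$. If $\lambda$ is small enough, then $(e/y)^{2\lambda}(ey/a)^a\le1/2$ for all $0<y\le4\lambda$. The failure probability is thus at most $\sum_{x\ge1}2^{-dx}=o(1)$.
\end{proof}

For the Client-Waiter game we need information on the degree sequence. Put $\varphi(k)=\rho^kk/q$.

\begin{lemma}\label{lem:deg}
Let $K>0$ be fixed, let $G\sim\Gnp$, and suppose that
\begin{equation}\label{eq:theta}
\theta:=\sigma np=\log n+\log\log n-\log K+o(1).
\end{equation}
Then a.a.s.\ the following hold.
\begin{itemize}
\item[(i)] $\sum_v\rho^{d_G(v)}=o(1)$ and $\sum_v\varphi(d_G(v))=K+o(1)$.
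\item[(ii)] $\Delta(G)\le20(q+1)\log n$. If $q\ge\log^3n$, then $\sigma d_G(v)=\theta+o(1)$ for all $v$.
\item[(iii)] If $q\le\log^3n$ and $z=1/\log n$, then $\sum_{uv\in E(G)}(\rho+\sigma z)^{|E(u)\cup E(v)|}\le n^{-1/2}$.
\item[(iv)] Let $B$ be a fixed set of $n/\sqrt{\log n}$ vertices, and let $U$ consist of the vertices outside $B$ with at least $(q+1)\log^{1/3}n$ neighbours in $B$. Then $\sum_{v\in U}\varphi(d_G(v))=K+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first sum has expectation $n(1-\sigma p)^{n-1}=O(1/\log n)$. The second has expectation $n(n-1)\sigma p(1-\sigma p)^{n-2}=K+o(1)$, and we show that its variance is $o(1)$. We have $\varphi(k)^2=O(\rho^{3k/2})$ and $1-\rho^{3/2}\ge5\sigma/4$, so $\sum_v\EE\varphi(d_G(v))^2=O(ne^{-5\theta/4})=o(1)$. For $u\ne v$, the covariance of the two corresponding terms is
\[
p(1-p)\big(\EE[\varphi(D+1)-\varphi(D)]\big)^2,\qquad D\sim\Bin(n-2,p).
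\]
Since $\varphi(D+1)-\varphi(D)=\sigma(\rho^D-\varphi(D))$ has expectation $O(\sigma/n)$, the covariances sum to $O(p\sigma^2)=o(1)$.

(ii) This follows from Chernoff's bound, which gives $d_G(v)=np+O(\sqrt{np\log n})$ for all $v$ when $q\ge\log^3n$.

(iii) The sum has expectation at most $n^2p(1-\sigma p(1-z))^{2n-4}=n^{-1+o(1)}$.

(iv) Fix $v\notin B$. Weighting the distribution of $G$ by $\rho^{d_G(v)}$ makes the edges at $v$ independent, each present with probability $\rho p/(1-\sigma p)\ge p/2$. Under this measure, $v$ has $\Omega(q\sqrt{\log n})$ neighbours in $B$ on average, so the decreasing event $v\notin U$ has probability $o(1)$. As $d_G(v)$ is increasing, Harris' inequality gives
\[
\EE[\varphi(d_G(v))\mathbf 1_{v\notin U}]=o(\EE\varphi(d_G(v)))=o(1/n).
\]
Since $|B|=o(n)$, we get $\EE\sum_{v\notin U}\varphi(d_G(v))=o(1)$, and (iv) follows from (i).
\end{proof}

\section{Expanders and Hamiltonicity}\label{sec:exp}

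We call a graph $\Gamma$ on $n$ vertices an \emph{expander} if $|N_\Gamma(X)|\ge2|X|$ for all sets $X$ of size at most $n/4$. An expander is connected. A \emph{booster} of $\Gamma$ is a non-edge whose addition makes $\Gamma$ Hamiltonian or increases the length of its longest path. Adding boosters one after another produces a Hamilton cycle within $n$ steps. The following is a standard form of P\'osa's lemma~\cite{Posa}; see~\cite[Section 5]{HKT}.

\begin{lemma}\label{lem:Posa}
A non-Hamiltonian expander on $n$ vertices has at least $n^2/32$ boosters.
\end{lemma}

The arguments in this section follow the usual scheme for random graphs, as presented in~\cite{Kriv}.

\begin{lemma}\label{lem:expander}
Let $0<b\le1/8$. Let $S$ be a scattered set of at most $bn$ vertices of a graph $\Gamma$ on an $n$-set $V$, each of degree at least $2$. Suppose that
\begin{itemize}
\item[(a)] $|N_\Gamma(X)|\ge4|X|$ for every $X\subseteq V\setminus S$ of size at most $bn$;
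\item[(b)] there is an edge between any two disjoint subsets of $V\setminus S$ of size at least $bn$.
\end{itemize}
Then $\Gamma$ is an expander.
\end{lemma}

\begin{proof}
Let $|X|\le n/4$, and put $X_1=X\cap S$ and $X_2=X\setminus S$. If $|X_2|>bn$, then (b) gives $|N(X)|\ge n-|X|-|S|-bn\ge n/2$. Suppose that $|X_2|\le bn$. Since $S$ is scattered, $|N(X_1)|\ge2|X_1|$, and each vertex outside $S$ has at most one neighbour in $S\cup N(S)$. Hence
\[
|N(X)|\ge|N(X_1)\setminus X_2|+|N(X_2)\setminus(S\cup N(S))|\ge(2|X_1|-|X_2|)+3|X_2|=2|X|.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:boost}
In the setting of Lemma~\ref{lem:Wprop}, a.a.s.\ every non-Hamiltonian expander $\Gamma\subseteq G^+$ with at most $(C_1+2)n$ edges has at least $nd/64$ boosters in $G_p$.
\end{lemma}

\begin{proof}
For fixed $\Gamma$, the number of its boosters in $G_p$ is independent of the event $\Gamma\subseteq G^+$. By Lemma~\ref{lem:Posa}, it is binomial with mean at least $nd/32$. By~\eqref{eq:sum}, the failure probability is at most
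\[
e^{-nd/256}\sum_{j\le(C_1+2)n}(2nd)^j/j!=\exp(-nd/256+O(n\log d))=o(1).\qedhere
\]
\end{proof}

The graph of Client's marked edges will not be a binomial random graph. The next lemma shows that an upper bound on its probabilities is enough.

\begin{lemma}\label{lem:Ham}
Let $r=(1+o(1))\log n/n$. Let $M$ be a random graph on $n$ vertices such that, for all disjoint $A,B\subseteq E(K_n)$,
\begin{equation}\label{eq:star}
\PP[A\subseteq M,\ B\cap M=\emptyset]\le(er)^{|A|}(1-r)^{|B|}.
\end{equation}
Then the probability that $\delta(M)\ge2$ and $M$ is not Hamiltonian is $O(n^{-1/2})$.
\end{lemma}

\begin{proof}
Let $A,B$ be disjoint and put $\mu=r|B|$. Summing~\eqref{eq:star} over the possible sets $B\cap M$ and using~\eqref{eq:sum}, we get
\begin{equation}\label{eq:tail}
\PP[A\subseteq M,\ |B\cap M|\le\mu/100]\le(er)^{|A|}e^{-\mu}\sum_{i\le\mu/100}\frac{(3\mu)^i}{i!}\le(er)^{|A|}e^{-0.9\mu}.
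\end{equation}
Put $\alpha=10^{-3}$ and $b=10^{-6}$, and let $S'=\{v:d_M(v)<\alpha\log n\}$. We claim that each of the following properties fails with probability $O(n^{-1/2})$.
\begin{itemize}
\item[(M1)] $|S'|\le bn$, and $S'$ is scattered in $M$.
\item[(M2)] Every set $U$ of size at most $5bn$ spans at most $\alpha|U|\log n/10$ edges.
\item[(M3)] $e(M)\le10n\log n$, and $e_M(X,Y)\ge b^2rn^2/100$ for all disjoint $X,Y$ of size at least $bn$.
\item[(M4)] Every non-Hamiltonian expander $\Gamma\subseteq M$ with at most $3\alpha n\log n$ edges has a booster in $M$.
\end{itemize}

By~\eqref{eq:tail}, $\EE|S'|\le n^{0.1+o(1)}$. Next apply~\eqref{eq:tail} with $A$ a short path or cycle, and with $B$ the set of pairs joining its one or two prescribed vertices of $S'$ to the vertices outside it. The expected number of forbidden paths and cycles is at most $n^{1+o(1)}n^{-1.8}+n^{-0.9+o(1)}$. This proves the claim for (M1).

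By~\eqref{eq:star} with $B=\emptyset$, a set of $N$ pairs contains at least $j\ge e^2Nr$ edges with probability at most $(e^2Nr/j)^j$. So (M2) fails with probability at most
\[
\sum_{1\le u\le5bn}\Big[\frac{en}u\Big(\frac{40u}{\alpha n}\Big)^{\alpha\log n/10}\Big]^u=O(1/n).
\]
Indeed, the expression in square brackets is at most $n^{-2}$ for $u\le\sqrt n$, and at most $1/2$ throughout. The same inequality gives the bound on $e(M)$ in (M3). The rest of (M3) follows from~\eqref{eq:tail} and a union bound over at most $3^n$ pairs.

By Lemma~\ref{lem:Posa}, \eqref{eq:star} and~\eqref{eq:sum}, property (M4) fails with probability at most
\[
e^{-rn^2/32}\sum_{j\le3\alpha n\log n}\frac{(ern^2/2)^j}{j!}\le e^{-rn^2/32}(2/\alpha)^{3\alpha n\log n}=o(1/n),
\]
because $3\alpha\log(2/\alpha)<1/40$. The claim is proved.

Now assume (M1)--(M4) and $\delta(M)\ge2$. By (M3), each set of edges between two disjoint sets of size at least $bn$ contains a constant fraction of $E(M)$. There are at most $3^n$ such sets, so with positive probability a random sample of $O(n)$ edges meets them all. Let $\Gamma$ consist of such a sample together with $\min\{d_M(v),\lceil\alpha\log n\rceil\}$ edges at each vertex $v$. Then $e(\Gamma)\le2\alpha n\log n$.

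If a set $X$ disjoint from $S'$ had $|X|\le bn$ and $|N_\Gamma(X)|<4|X|$, then $X\cup N_\Gamma(X)$ would span at least $\alpha|X|\log n/2$ edges, contrary to (M2). So $\Gamma$ is an expander by Lemma~\ref{lem:expander}. By (M4), we can add boosters from $M$ until it is Hamiltonian.
\end{proof}

\section{The Waiter-Client Hamiltonicity game}\label{sec:WC}

\begin{proof}[Proof of Theorem~\ref{thm:WC}]
The lower bound follows from Proposition~\ref{prop:lower}. For the upper bound, take $C=2C_2$, let $d$ and $p$ be as in~\eqref{eq:par}, and assume the conclusions of Lemmas~\ref{lem:Wprop} and~\ref{lem:boost}.

Let $G$ be the first graph of the process that contains $G_p$ and has minimum degree at least $2q+2$. By (W1), $G\subseteq G^+$. If $d=0.99\log n$, then a.a.s.\ $G_p$ has an isolated vertex. Otherwise a.a.s.\ $e(G_p)\le C_2(q+1)n\le Cqn$. In both cases $e(G)\le\max\{\tau_{2q+2},Cqn\}$, so it suffices to show that Waiter wins on $G$.

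As in~\cite{BHKL,HKT}, Waiter first forces an expander and then offers boosters. The point is that he obtains the expander within $O(n)$ rounds. Put $V'=V(G)\setminus S$. The first three stages use disjoint sets of edges.

\paragraph{Stage 0.} For each $v\in S$, Waiter offers two disjoint sets of $q+1$ edges at $v$. This is possible because $S$ is independent and $\delta(G)\ge2q+2$. Every vertex of $S$ now has degree at least $2$ in Client's graph.

\paragraph{Stage 1.} Waiter plays on the edges of $G^0[V']$, which takes at most $C_1n$ rounds. We have $3^n2^{-4(q+1)n/(2q-1)}<1/2$. So by (W2) and Theorem~\ref{thm:Bed}, he can force a graph $\Gamma_1$ with an edge between any two disjoint subsets of $V'$ of size at least $\beta n$.

Let $B\subseteq V'$ be a largest set with $|B|\le2\beta n$ and $|N_{\Gamma_1}(B)|\le10|B|$. If $|B|\ge\beta n$, then $|N_{\Gamma_1}(B)|\ge n-4\beta n>20\beta n$, which is impossible. So $|B|<\beta n$, and the maximality of $B$ gives
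\begin{equation}\label{eq:outB}
|N_{\Gamma_1}(X)|\ge10|X|\qquad\text{for all }X\subseteq V'\setminus B\text{ with }|X|\le\beta n.
\end{equation}

\paragraph{Stage 2.} Since $S$ is scattered, $G^1[V']$ has minimum degree at least $d/200-1$. Orient it so that the in-degree and out-degree of each vertex differ by at most one. All out-degrees are then at least $d/500$. Split the edges leaving each $v\in B$ into ten stars, each with at least $10^{-4}d$ edges. This gives $N=10|B|\le\lambda n/2$ edge-disjoint stars.

Put $h=\lceil n/d\rceil$, so that $2h\le4n/d$. By (W3), any $x$ of these stars, where $1\le x\le2h$, have more than $\lambda dx$ distinct leaves. Moreover, $\lambda dx/2\ge(q+1)x$, and $\lambda dx/2>N$ when $x>h$. By Lemma~\ref{lem:stars}, in $N$ rounds Waiter can give every vertex of $B$ ten neighbours in Client's graph, with all these $10|B|$ neighbours distinct.

Let $X\subseteq V'$ have size at most $\beta n$. One of $X\cap B$ and $X\setminus B$ contains at least half of $X$. By the previous paragraph or by~\eqref{eq:outB}, at least $5|X|$ vertices are adjacent to that part in Client's graph. At least $4|X|$ of them lie outside $X$. By Lemma~\ref{lem:expander}, Client's graph is now an expander, and at most $(C_1+1)n$ rounds have been played.

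\paragraph{Stage 3.} While Client's graph is not Hamiltonian, Waiter offers $q+1$ free boosters of it. This stage lasts at most $n$ rounds. Throughout, Client has at most $(C_1+2)n$ edges, and at most $(C_1+2)(q+1)n$ edges have been offered. By Lemma~\ref{lem:boost}, the number of boosters in $G$ is at least $nd/64\ge(C_1+3)(q+1)n$. So enough of them are free, and Waiter wins.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:WC}]
A.a.s.\ $\tau_{2q+2}\ge\tau_1\ge0.49n\log n$, which gives the hitting time statement in (ii). The limiting probability is the classical one for minimum degree at least $2q+2$; see~\cite{Bol}. If $q\ge C'\log n$ with $C'$ large, then by Chernoff's bound $G_{2.2q/n}$ a.a.s.\ has minimum degree at least $2q+2$ and fewer than $6qn/5$ edges. This gives (iii). As $\tau_k$ increases with $k$, it also gives $\tau_{2q+2}=O(n(q+\log n))$ for every $q$, and (i) follows.
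\end{proof}

\section{The Client-Waiter Hamiltonicity game}\label{sec:CW}

Put $\kappa=e^{-c^*}$. Increasing $p$ helps Client, and increasing $q$ helps Waiter. So in proving Theorem~\ref{thm:CW} we may assume that~\eqref{eq:theta} holds for a constant $K$. We must show that a.a.s.\ Waiter wins if $K>\kappa$ and Client wins if $K<\kappa$. (On Waiter's side, if reaching~\eqref{eq:theta} would require $p>1$, we take $p=1$ and decrease $q$ to $(1+o(1))n/\log n$.) Let $G\sim\Gnp$ satisfy the conclusions of Lemma~\ref{lem:deg}.

\subsection{Waiter's strategy}

\begin{proposition}\label{prop:Waiter}
If $K>\kappa$, then Waiter can ensure that Client's graph has a vertex of degree at most $1$.
\end{proposition}

\begin{proof}
Let $B$ and $U$ be as in Lemma~\ref{lem:deg}(iv), and put $T=\lceil(q+1)(\log\log n)^2\rceil$. For each $v\in U$, reserve $T$ edges from $v$ to $B$. The reserved sets are pairwise disjoint. Let $H$ be the graph of all other edges of $G$.

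Let $v\in U$ and $k=d_G(v)$. Then $d_H(v)=k-T$, $T=o(k)$ and $k=O(q\log n)$. With $\eta$ and $\sigma'$ as in Lemma~\ref{lem:keep}, we have $1-\sigma'=\rho(1-\eta/q)$. Hence
\[
\PP[\Bin(k-T,\sigma')\le1]\ge(k-T)\sigma\rho^{k-T-1}(1-\eta/q)^k=(1-o(1))\rho^{-T}\varphi(k).
\]
Waiter first plays on $H$ according to Lemma~\ref{lem:keep}. Since $\rho^{-T}\ge e^{(\log\log n)^2}$, the number of vertices of $U$ left with at most one edge of Client is at least
\[
(K-o(1))\rho^{-T}-O(\log^7n)=(K-o(1))\rho^{-T}.
\]
By Lemma~\ref{lem:box}(ii) or (iv), this is at least $m_q(T)$. Waiter now wins the box game on the reserved sets of these vertices, so one of them gets no further edge.
\end{proof}

\subsection{Client's strategy}

Client uses random marking. The main task is to show that this has a reasonable chance of giving minimum degree at least $2$.

\begin{proposition}\label{prop:Client}
If $K<\kappa$, then against every strategy of Waiter on $G$, random marking gives $\delta(M)\ge2$ with probability at least $(\log n)^{-O(1)}$.
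\end{proposition}

\begin{proof}
By passing to subsequences, we may treat the following two cases separately.

\medskip\noindent\textbf{Case 1: $q\ge\log^3n$.}
Apply Lemma~\ref{lem:exp} with $k=2$ to the sets $E(v)$, writing $\xi_v$ for $\xi_{E(v)}$. By Lemma~\ref{lem:deg}(ii), for fixed $y$,
\[
\PP[\xi_v-\sigma d_G(v)>y]=(1+y+\sigma d_G(v))e^{-y-\sigma d_G(v)}=(1+o(1))Ke^{-y}/n.
\]
For fixed $L$, this probability is $O((1+|y|)e^{-y}/n)$ uniformly in $y\ge-L$. By dominated convergence,
\[
f_L\to-L+\int_{-L}^\infty\big(1-\exp(-Ke^{-y})\big)\,dy=\EE\max\{-L,\ \log K+\zeta\},
\]
where $\zeta$ is a standard Gumbel variable. As $L\to\infty$, the right-hand side tends to $\log K+\gamma<1$. For a large fixed $L$, Lemma~\ref{lem:exp} thus gives a probability bounded away from zero.

\medskip\noindent\textbf{Case 2: $q\le\log^3n$.}
We let Client play greedily at vertices that are close to being lost. We show that he needs to do so only a bounded number of times, and that these moves form a play of a box game which he wins.

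Fix $0<\varepsilon<1/2$ with $K+5\varepsilon<\kappa$. By Lemma~\ref{lem:box}(ii) or (iii), there is an integer constant $R\ge(K+2)/\varepsilon$ such that, for large $n$,
\begin{equation}\label{eq:J}
\rho^sm_q(s)\ge\kappa-\varepsilon\qquad\text{for all }s\in J:=\{R(q+1)+1,\dots,2R(q+1)\}.
\end{equation}
Put $s^*=2R(q+1)$, so that $\rho^{s^*}\ge16^{-R}$.

A round is \emph{critical} if some offered edge meets a vertex which has exactly one marked edge and, after the offer, fewer than $s^*$ free edges. In the \emph{modified strategy}, Client then takes such a vertex with the fewest free edges, called the \emph{target}, and marks and claims an offered edge at it. In all other rounds he uses random marking.

A play with at most $D$ critical rounds is at least $\sigma^D$ times as likely under random marking as under the modified strategy. It therefore suffices to find a constant $D$ such that, with probability bounded away from zero, the modified strategy gives $\delta(M)\ge2$ with at most $D$ critical rounds. From now on Client follows the modified strategy.

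\medskip\noindent\emph{Step 1: weights.}
A vertex $v$ with $t$ free edges has weight
\[
w_v=\begin{cases}\rho^t(6+t/q)&\text{if it has no marked edge},\\ \rho^t&\text{if it has exactly one},\\0&\text{otherwise}.\end{cases}
\]
Let $W=\sum_vw_v$. By Lemma~\ref{lem:deg}(i), its initial value $W^0$ is at most $K+\varepsilon$.

Suppose that $b$ edges at $v$ are offered, and put $x_v=\sigma b$. Then $\sum_vx_v\le2$. We claim that random marking does not increase $w_v$ on average. If $v$ has one mark, this is the inequality $1-x_v\le\rho^b$. If it has none, put $g=6+(t-b)/q$. We need $(1-x_v)g+x_v\le\rho^b(g+b/q)$, which is equivalent to
\[
x_v(1-\rho^{b-1})\le g(\rho^b-1+x_v).
\]
The left-hand side is at most $b(b-1)\sigma^2$. By Taylor's formula, $\rho^b-1+x_v\ge\binom b2\sigma^2\rho^{b-2}\ge b(b-1)\sigma^2/6$. This proves the claim.

Let $u_v$ be the weight of $v$ after the offer but before marking. The claim implies the first of the following inequalities, and the second is immediate:
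\begin{equation}\label{eq:uw}
u_v-w_v\le x_vu_v,\qquad u_v\le\rho^{-b}w_v\le e^{2x_v}w_v.
\end{equation}

\medskip\noindent\emph{Step 2: there are few critical rounds.}
Put $\omega=e^{-5}16^{-R}$ and $h(w)=\omega\log(1+w/\omega)$. Since $h$ is increasing and concave, $\sum_vh(w_v)$ does not increase on average in a non-critical round. In a critical round, the offer raises this sum by at most $4\omega$ by~\eqref{eq:uw}, and the mark lowers it by at least $h(\rho^{s^*})\ge5\omega$. So the expected number of critical rounds is at most $W^0/\omega$. Choose a constant $D$ such that there are more than $D$ critical rounds with probability at most $\varepsilon/(2K+4)$.

\medskip\noindent\emph{Step 3: heavy vertices have a mark and are not adjacent.}
Fix a constant $0<\xi<16^{-R}$ with $2D\xi\le\varepsilon$. Choose $t^*=O(q)$ such that $\rho^t(6+t/q)<\xi$ for all $t\ge t^*$; then $t^*>s^*$. Call a position \emph{irregular} if one of the following holds:
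\begin{itemize}
\item some vertex has no marked edge and at most $t^*+q+1$ free edges;
\item two vertices that are adjacent in $G$ both have at most one marked edge and at most $t^*+q+1$ free edges.
\end{itemize}
With $z=1/\log n$, put
\[
\Psi=\sum_v\Phi_0(E(v))+\log^2n\sum_{uv\in E(G)}\Phi_z(E(u)\cup E(v)).
\]
Initially $\Psi=o(1)$, by Lemma~\ref{lem:deg}(i) and (iii). In an irregular position, $\Psi\ge\rho^{2(t^*+q+1)}=\Omega(1)$. By Lemma~\ref{lem:mark}(i), $4^{-j}\Psi$ is a supermartingale, where $j$ is the number of critical rounds so far. Hence the probability of reaching an irregular position with at most $D$ critical rounds is $o(1)$.

Consider a round starting from a regular position. Call $v$ \emph{heavy} if it meets an offered edge and $u_v\ge\xi$. Every heavy vertex has exactly one mark, and no two heavy vertices are adjacent. Also, a vertex receiving its first mark is left with more than $s^*$ free edges.

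\medskip\noindent\emph{Step 4: the total weight.}
Consider a critical round starting from a regular position. If a heavy vertex has $b$ offered edges and $t$ free edges after the offer, give these offered edges the \emph{indices} $t,t+1,\dots,t+b-1$. No edge gets two indices, so the multiset $I$ of all indices has size at most $q+1$. The target is heavy, and the least index $t^\circ$ is its number of free edges.

The offer raises the total weight of the heavy vertices by $\sum_{i\in I}\sigma\rho^i$. By~\eqref{eq:uw}, it raises that of the other vertices by at most $2\xi$. The mark removes weight at least $\rho^{t^\circ}$. So $W$ increases by at most $2\xi-\Lambda$, where
\[
\Lambda=\sum_{i\in I}\sigma(\rho^{t^\circ}-\rho^i)\ge0.
\]

Let $W^*$ be $W^0$ plus the total change of $W$ in the non-critical rounds so far. Stop this process at the first irregular position or at the $(D+1)$st critical offer. Until then $0\le W\le W^*+2D\xi$, so $W^*+1$ is a non-negative supermartingale. By the maximal inequality, $W^*$ stays below $K+2\varepsilon$ with probability at least $\varepsilon/(K+2)$.

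Together with Steps 2 and 3, this shows that the following hold with probability at least $\varepsilon/(2K+4)-o(1)$: there are at most $D$ critical rounds, all positions are regular, and $W^*\le K+2\varepsilon$ throughout. Fix such a play. We show that it ends with $\delta(M)\ge2$. Since $W\ge0$ at the end,
\begin{equation}\label{eq:Lambda}
\sum_{\text{critical rounds}}\Lambda\le K+3\varepsilon\le K+2.
\end{equation}

\medskip\noindent\emph{Step 5: choosing a level.}
For $s\in J$, say that a vertex \emph{passes} $s$ when, after some offer, it first has exactly one mark and fewer than $s$ free edges. This can only happen in a critical round. Let $N_s$ be the number of vertices that ever pass $s$. Define $W_s$ like $W$, except that a vertex which has passed $s$ keeps the weight $\rho^s$ from then on.

The changes of $W_s$ and $W$ agree, except in critical rounds with $t^\circ<s$. In such a round, $W_s$ increases by at most $2\xi+\ell_s$, where $\ell_s=\sum_{i\in I,\,i\ge s}\sigma\rho^i$. Put $\ell_s=0$ in all other rounds. Since $\rho^{-k}\ge1+k/q$, every critical round satisfies
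\[
\sum_{s\in J}\ell_s\le\sum_{i\in I}\sigma\rho^i(i-t^\circ)\le q\Lambda.
\]
By~\eqref{eq:Lambda} and $|J|=R(q+1)$, there is an $s\in J$ for which the sum of $\ell_s$ over all rounds is at most $(K+2)/R\le\varepsilon$. For this $s$, at the end of the play,
\[
\rho^sN_s\le W_s\le W^*+2D\xi+\varepsilon\le K+4\varepsilon<\kappa-\varepsilon.
\]
By~\eqref{eq:J}, $N_s<m_q(s)$.

\medskip\noindent\emph{Step 6: comparison with the box game.}
Take a box of size $s$ for each of the $N_s$ vertices that pass $s$. Each critical round with $t^\circ<s$ defines a round of the box game as follows. Waiter offers one element of the box of $v$ for each offered edge at $v$ with index less than $s$, and Client chooses from the box of the target.

At most $q+1$ elements are offered in such a round. The box of a vertex with $t$ free edges has $\min\{s,t\}$ free elements for as long as it is live, so Client's choice is greedy. Since heavy vertices are not adjacent, a vertex that has passed $s$ can get its second mark only as a target. Hence, once a vertex has passed $s$, its box is live exactly as long as it has one mark.

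As $N_s<m_q(s)$, Lemma~\ref{lem:box}(i) shows that no live box is ever emptied. Thus no vertex ends with exactly one mark. No vertex ends with no mark either, because the final position is regular. Hence $\delta(M)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:CW}]
If $K>\kappa$, then a.a.s.\ Waiter wins by Proposition~\ref{prop:Waiter}. Suppose that $K<\kappa$. For every graph $G$ fix a strategy of Waiter, chosen to be winning if he has a winning strategy. Draw $G\sim\Gnp$, and let Client use random marking against this strategy. By Lemma~\ref{lem:mark}(ii), for disjoint $A,B\subseteq E(K_n)$,
\[
\PP[A\subseteq M,\ B\cap M=\emptyset]\le\EE\big[\mathbf 1_{A\subseteq E(G)}(e\sigma)^{|A|}\rho^{|B\cap E(G)|}\big]=(e\sigma p)^{|A|}(1-\sigma p)^{|B|}.
\]
So Lemma~\ref{lem:Ham} applies with $r=\sigma p$. By Markov's inequality, a.a.s.\ $G$ has the following property: conditionally on $G$, the probability that $\delta(M)\ge2$ and $M$ is not Hamiltonian is at most $n^{-1/4}$.

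By Proposition~\ref{prop:Client}, a.a.s.\ the conditional probability that $\delta(M)\ge2$ is larger than $n^{-1/4}$. For such $G$, some play against Waiter's fixed strategy ends with Client's graph Hamiltonian. So Waiter has no winning strategy on $G$. The game is finite and has no draws, and therefore $G\in\CH$.
\end{proof}

\section{Concluding remarks and open problems}\label{sec:open}

The main remaining problem is the constant factor in the Waiter-Client threshold for large bias. For $\log n\ll q\le n/C$, Theorem~\ref{thm:WC} places the threshold between $(12/5-o(1))q/n$ and $O(q/n)$. Is there a constant $a$ such that $aq/n$ is a sharp threshold throughout this range, and is the threshold bias on $K_n$ then $(1+o(1))n/a$? Even the existence of an asymptotic constant for $K_n$ appears to be open.

In the Client-Waiter game, Propositions~\ref{prop:Waiter} and~\ref{prop:Client} show that Theorem~\ref{thm:CW} also holds when Client only aims for minimum degree at least $2$. It would be interesting to know whether the two games a.a.s.\ have exactly the same hitting time. Finally, we do not know a closed form for the box game constant $\kappa_q$ for any fixed $q\ge2$.

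\end{document}
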